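\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vr}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title{The spinorial Yamabe equation on products\\ of arbitrary spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spinorial Yamabe equation on $(M_1\times M_2,\ell^2g^{(1)}\oplus g^{(2)})$ without assuming that a factor carries an eigenspinor of constant length. For arbitrary closed spin manifolds $M_1$ and $M_2$, the equation has a solution for a set of parameters $\ell$ of positive measure in every neighbourhood of infinity. We also compute the limit of the B\"ar--Hijazi--Lott invariant as $\ell\to\infty$. When this limit is positive and below the value of the sphere, concentrating solutions exist for all large $\ell$.
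\end{abstract}

\tableofcontents

\section{Introduction and setting of the problem}

On a Riemannian spin manifold $(X,g)$ of dimension $n$, the spinorial counterpart of the Yamabe equation is
\begin{equation}\label{SY}
D_g\psi=|\psi|^{p-2}\psi,\qquad p=\frac{2n}{n-1}.
\end{equation}
By a \emph{solution} we always mean a nontrivial $C^1$ solution. It defines a generalized conformal metric $|\psi|^{4/(n-1)}g$, of volume $\int_X|\psi|^p$, which carries an eigenspinor of unit length. Put $q=\frac{2n}{n+1}$ and
\[
J(\psi)=\frac{\|D_g\psi\|_q^2}{\int_X(D_g\psi,\psi)},\qquad \Lambda(X)=\inf J ,
\]
where the infimum is over smooth compactly supported spinors with positive denominator. For closed $X$ this is the B\"ar--Hijazi--Lott invariant $\lambda^+_{\min}$ \cite{Am}; for the noncompact case see \cite{Gr}. Let $S=\Lambda(S^n)^n=(n/2)^n\Vol(S^n)$. The basic existence result is the following \cite{AGHM,Am}.
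\begin{itemize}
\item[(A)] If $X$ is closed, then $\Lambda(X)^n\le S$. If $\Lambda(X)^n<S$, then \eqref{SY} has a solution with $\int_X|\psi|^p=\Lambda(X)^n$.
\end{itemize}
The strict inequality has been verified only in special situations; see \cite{AHM} and the discussion in \cite{WX}.

Let $(M_1,g^{(1)})$ and $(M_2,g^{(2)})$ be closed connected spin manifolds of dimensions $m_1$ and $m_2$, and set
\[
N=M_1\times M_2,\qquad n=m_1+m_2,\qquad g_\ell=\ell^2g^{(1)}\oplus g^{(2)} .
\]
Sire and Xu \cite{SX} solved \eqref{SY} on $(N,g_\ell)$ for all large $\ell$ under the hypothesis
\begin{itemize}
\item[(H)] $M_2$ carries an eigenspinor of constant length with nonzero eigenvalue.
\end{itemize}
Their solutions concentrate at a point of $M_1$, and the associated volumes converge. Bartsch and Xu \cite{BX} located the concentration point. Wei and Xu \cite{WX} constructed noncompact families of solutions on products, again from eigenspinors of constant length. The role of (H) is to separate the variables, which leaves a subcritical equation on $M_1$. It is an overdetermined condition, and without it the problem remains critical.

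Our purpose is to dispense with (H). We assume $m_1,m_2\ge2$. A circle satisfies (H), so products with a circle are covered by the reduction in \cite{SX}. When (A) does not apply, we proceed as follows.
\begin{itemize}
\item We build a cycle of spinors, each a superposition of at most $k$ bubbles placed along a graph in $M_1$.
\item For a given $\ell$ and a suitable large $k$, this cycle bounds just above the level $kS$. For much larger $\ell$ it does not bound below $(k+\frac14)S$. So a min-max level varies with $\ell$.
\item By a Pohozaev identity, bubbles contribute nothing to the derivative of this level. Its variation must therefore come from solutions on $N$.
\end{itemize}
No classification of the solutions on $\R^n$ is needed.

Let $\cL$ be the set of $\ell>0$ for which \eqref{SY} has a solution on $(N,g_\ell)$. By elliptic estimates it is a countable union of compact sets, hence measurable.

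\begin{Thm}\label{T1}
Let $M_1$ and $M_2$ be arbitrary closed connected Riemannian spin manifolds of dimension at least $2$. For every $a>0$, the sets $\cL\cap(a,\infty)$ and $\cL\cap(0,a)$ have positive Lebesgue measure.
\end{Thm}

The second result recovers all large $\ell$, the concentration and the limit of the volumes under an open condition. Write $\Lambda(\ell)=\Lambda(N,g_\ell)$ and $\Lambda_\infty=\Lambda(\R^{m_1}\times M_2)$. Let $\mu\ge0$ be the smallest absolute value of a Dirac eigenvalue of $M_2$.

\begin{Thm}\label{T2}
Let $M_1$ and $M_2$ be as in Theorem \ref{T1}.
\begin{itemize}
\item[$(1)$] $\Lambda(\ell)\to\Lambda_\infty$ as $\ell\to\infty$, and
$\Lambda_\infty^n\le\min\{S,\,C_*\mu^{m_2}\Vol(M_2)\}$,
where $C_*$ depends only on $m_1$ and $m_2$.
\item[$(2)$] If $\Lambda_\infty^n<S$, then for all large $\ell$ there is a solution $\psi_\ell$ on $(N,g_\ell)$ with $\int_N|\psi_\ell|^p=\Lambda(\ell)^n$.
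\item[$(3)$] If moreover $\mu>0$, there are points $\xi_\ell\in M_1$ and a constant $C$ with
\[
\max_{M_2}|\psi_\ell(\xi_\ell,\cdot)|\ge\mu^{\frac{n-1}2},\qquad
|\psi_\ell(x,y)|\le Ce^{-\frac\mu2\ell\dist_{g^{(1)}}(x,\xi_\ell)} .
\]
In normal coordinates of $\ell^2g^{(1)}$ at $\xi_\ell$, the spinors $\psi_\ell$ subconverge in $C^1_{loc}$ to a solution on $\R^{m_1}\times M_2$ of volume $\Lambda_\infty^n$.
\end{itemize}
\end{Thm}

We have not been able to prove that $\cL$ contains \emph{every} large $\ell$ when $\Lambda_\infty^n=S$ and (H) fails. Nor do we describe the shape of the solutions in Theorem \ref{T1}.

Several ingredients have well-known sources. Superposing bubbles according to a probability measure goes back to Bahri and Coron \cite{BC}. For a scalar equation, Chen and Ma \cite{CM} recently combined local mass constraints with cycles of atomic measures. The Borsuk--Ulam argument on a binary tree is modelled on Gromov's \cite{Gro,Me}. Differentiating a min-max level with respect to a parameter is Struwe's idea \cite{St}; see \cite{JWZ} for a use with Dirac equations, and \cite{IMN} for existence deduced from the variation of such a level. The dual functional was used for critical Dirac equations in \cite{Is}. The limit in Theorem \ref{T2}(1) is the spinorial analogue of a theorem of Akutagawa, Florit and Petean \cite{AFP}.

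\section{The setting}

\subsection{The Dirac operator}

Rescaling the vectors tangent to $M_1$ identifies the spinor bundles of all the metrics $g_\ell$, with their Hermitian products and connections. Then
\[
D_\ell:=D_{g_\ell}=\ell^{-1}D_1+D_2 ,
\]
where $D_i$ differentiates along $M_i$. The operators $D_1$ and $D_2$ are symmetric and anticommute, and $D_2^2$ has the same spectrum as the square of the Dirac operator of $M_2$. Hence
\begin{equation}\label{gap}
\|D_\ell\psi\|_2\ge\mu\|\psi\|_2 .
\end{equation}
Unless stated otherwise, integrals and norms refer to $g_\ell$.

For $\ell\ge1$ the curvature of $g_\ell$ is uniformly bounded and its injectivity radius is uniformly positive. If $\mu>0$, the Sobolev inequality, the Schr\"odinger--Lichnerowicz formula and \eqref{gap} give
\begin{equation}\label{sob}
\|\psi\|_2+\|\psi\|_{\frac{2n}{n-2}}\le C\|D_\ell\psi\|_2 ,
\end{equation}
with $C$ independent of $\ell\ge1$.

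\subsection{Functional framework}

Suppose $\mu>0$ and put $G_\ell=D_\ell^{-1}$. For $1<t<\infty$ this operator is bounded from $L^t$ to $W^{1,t}$ and depends smoothly on $\ell$. In particular it maps $L^q$ to $L^p$. Define
\[
Q_\ell(u)=\int_N(G_\ell u,u),\qquad
F_\ell(u)=\Big(\frac{\|u\|_q^2}{Q_\ell(u)}\Big)^n\quad\text{if }Q_\ell(u)>0 .
\]
By density, $Q_\ell(u)\le\Lambda(\ell)^{-1}\|u\|_q^2$ for all $u\in L^q$.

Let $\cP$ be the space of probability measures on $M_1$, with the weak topology. For $u\neq0$, let $\nu[u]\in\cP$ be the projection to $M_1$ of the normalized measure $|u|^q\,d\mathrm{vol}$. It depends continuously on $u\in L^q$.

\begin{Lem}\label{loc}
For every $\delta>0$ there is $C_\delta$ such that, for $\ell\ge1$ and $\|u\|_q=1$,
\[
Q_\ell(u)\le\Lambda(\ell)^{-1}\sup\big\{\nu[u](E):\ \operatorname{diam}_{g^{(1)}}E\le\delta\big\}^{1/n}+C_\delta\,\ell^{-1}.
\]
\end{Lem}

\begin{proof}
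Choose finitely many smooth functions $\chi_j\ge0$ on $M_1$, with supports of diameter at most $\delta$, such that $\sum\chi_j^2=1$. Since $[G_\ell,\chi_j]u=-G_\ell(\nabla\chi_j\cdot G_\ell u)$, we have
\[
Q_\ell(u)=\sum_jQ_\ell(\chi_ju)+\sum_j\re\int_N\big(G_\ell(\chi_ju),\nabla\chi_j\cdot G_\ell u\big).
\]
By \eqref{sob}, $G_\ell:L^2\to L^p$ is bounded uniformly in $\ell$. By duality, so is $G_\ell:L^q\to L^2$. As $|\nabla\chi_j|\le C/\ell$, the second sum is $O(\ell^{-1})$. For the first sum, H\"older's inequality and $2/q=1+1/n$ give
\[
\|\chi_ju\|_q^2\le\nu[u](\supp\chi_j)^{1/n}\int_N\chi_j^2|u|^q .\qedhere
\]
\end{proof}

\section{Asymptotic profiles of the ground states}

\begin{Lem}\label{cut}
Let $X$ be $\R^n$ or $\R^{m_1}\times M_2$. Every solution $z\in L^p(X)$ of \eqref{SY} satisfies $\int_X|z|^p\ge\Lambda(X)^n$. Moreover $\Lambda(\R^n)^n=S$.
\end{Lem}

\begin{proof}
Let $\zeta_R$ be the usual cut-off functions at scale $R$ in the Euclidean variables. The norms $\|\nabla\zeta_R\|_n$ are bounded, so
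$\|\nabla\zeta_R\cdot z\|_q\le C\|z\|_{L^p(\supp\nabla\zeta_R)}\to0$. Hence $J(\zeta_Rz)^n\to\int_X|z|^p$. Conformal invariance gives $\Lambda(\R^n)^n\ge S$, and a Killing spinor of $S^n$ gives a solution on $\R^n$ of volume $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The pointed manifolds $(N,g_\ell)$ converge smoothly to $\R^{m_1}\times M_2$, and the blow-ups of the latter converge to $\R^n$. Transplanting compactly supported spinors by the identification of \cite{BG}, we get
\begin{equation}\label{limsup}
\limsup_{\ell\to\infty}\Lambda(\ell)\le\Lambda_\infty\le S^{1/n}.
\end{equation}
Together with (A), this proves (2).

Fix a real function $0\ne\chi\in C_c^\infty(\R^{m_1})$, and let $e_1$ be the first coordinate vector of $\R^{m_1}$. Clifford multiplication by $e_1$ anticommutes with $D_2$. If $\mu>0$, there is therefore a spinor $\Phi\ne0$, constant along $\R^{m_1}$, with $D_2\Phi=\mu\Phi$. For $\psi=\chi(\mu x)\Phi$ we have
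\[
|D\psi|^2=\mu^2(\chi^2+|\nabla\chi|^2)(\mu x)\,|\Phi|^2,\qquad
\re(D\psi,\psi)=\mu\chi^2(\mu x)|\Phi|^2 .
\]
Since $\|\Phi\|_{L^q(M_2)}^2\le\Vol(M_2)^{1/n}\|\Phi\|_{L^2(M_2)}^2$, this gives
\[
J(\psi)^n\le C_*\mu^{m_2}\Vol(M_2),\qquad
C_*=\big\|(\chi^2+|\nabla\chi|^2)^{1/2}\big\|_q^{2n}\,\|\chi\|_2^{-2n}.
\]
If $\mu=0$, take $\Phi\in\ker D_2$ with $ie_1\cdot\Phi=\Phi$, and $\psi=\chi(\vr x)e^{i\vr x_1}\Phi$. The same computation holds with $\vr$ in place of $\mu$. So $\Lambda_\infty=0$, and (1) follows from \eqref{limsup}.

Now let $\mu>0$, and let $\ell_j\to\infty$ be a sequence with $\lim\Lambda(\ell_j)^n<S$. Let $\psi_j$ be the solutions given by (A), and let $(\xi_j,y_j)$ be a maximum point of $|\psi_j|$. By \eqref{gap}, $\|\psi_j\|_\infty^{p-2}\ge\mu$.

The norms $\|\psi_j\|_\infty$ are bounded. Otherwise, rescaling at $(\xi_j,y_j)$ and applying interior elliptic estimates would produce a solution on $\R^n$ of volume less than $S$, contrary to Lemma \ref{cut}. Hence $\psi_j$ is bounded in $C^{1,\alpha}$. In normal coordinates at $\xi_j$ it subconverges in $C^1_{loc}$ to a solution $z$ on $\R^{m_1}\times M_2$. By Lemma \ref{cut} and \eqref{limsup},
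\[
\Lambda_\infty^n\le\int|z|^p\le\lim\Lambda(\ell_j)^n\le\Lambda_\infty^n .
\]
This excludes $\liminf\Lambda(\ell)<\Lambda_\infty$ and completes (1).

It also shows that no volume is lost in the limit. Put $d_j=\ell_j\dist_{g^{(1)}}(\cdot,\xi_j)$. By the uniform $C^1$ bound, there is $R$ such that $|\psi_j|^{p-2}\le\mu/4$ on $\{d_j\ge R\}$ for large $j$. Applying \eqref{gap} to $\phi_j=e^{\mu d_j/2}\psi_j$ gives
\[
\mu\|\phi_j\|_2\le\big\|(|\psi_j|^{p-2}+\tfrac\mu2)\phi_j\big\|_2\le\tfrac34\mu\|\phi_j\|_2+C .
\]
So $\|\phi_j\|_2$ is bounded, and interior estimates give $|\psi_j|\le Ce^{-\mu d_j/2}$. When $\Lambda_\infty^n<S$, this argument applies to a subsequence of every sequence $\ell_j\to\infty$, which proves (3).
\end{proof}

\section{Chains of bubbles}

From now on $\mu>0$. In this section $\ell$ ranges over a compact interval $I\subset[1,\infty)$, on which the constants may depend. We shall superpose about $1/\vr$ bubbles of scale $\vr$, so the relative error in the energy has to be $o(\vr)$.

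\subsection{A local reflection}

Fix $y_0\in M_2$ and normal coordinates $y$ on a ball $B$ around it. By radial parallel transport, spinors on $M_1\times B$ become $y$-dependent sections of the restriction $E$ of the spinor bundle to $M_1\times\{y_0\}$. In this trivialization
\[
D_\ell=D^0+R,\qquad D^0=\ell^{-1}D_1+\sum_b\gamma_b\partial_{y_b},\qquad
|R\psi|\le C\big(|y|^2|\nabla\psi|+|y||\psi|\big),
\]
where $\gamma_b$ is Clifford multiplication by $\partial_{y_b}$ at $y_0$. The volume element is $(1+O(|y|^2))\,dv^0$, where $dv^0$ is that of $\ell^2g^{(1)}\oplus dy^2$. The map
\[
(\Theta\psi)(x,y)=i\gamma_1\psi(x,-y_1,y_2,\dots,y_{m_2})
\]
is a self-adjoint involution of $L^2(dv^0)$ and anticommutes with $D^0$.

Let $E^\pm$ be the eigenbundles of $i\gamma_1$. They are parallel, and $D_1$ exchanges their sections. The real rank of $E^+$ is $2^{[n/2]}>m_1$, so $E^+$ has a smooth unit section $s_0$. Put
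\[
s=s_0+\ell^{-1}y_1\gamma_1D_1s_0 .
\]
The second term lies in $E^-$, and $D^0s$ vanishes at $y=0$. Therefore
\begin{equation}\label{s}
\Theta s=s,\qquad1\le|s|^2\le1+C|y|^2,\qquad|D_\ell s|\le C|y| .
\end{equation}
Set $q_*=\frac{2n}{n+3}$. Since $n\ge4$, we have $q_*>1$.

\begin{Lem}\label{refl}
Let $v$ be a bounded spinor with $\Theta v=v$, supported in $\{|y|\le\rho\}$ with $\rho$ small. Then $|Q_\ell(v)|\le C\big(\|v\|_{q_*}^2+\rho^2\|v\|_q^2\big)$.
\end{Lem}

\begin{proof}
Put $\phi=G_\ell v$ and $\delta=\|v\|_{q_*}+\rho\|v\|_q$. The embedding $W^{1,q_*}\subset L^q$ gives $\|\phi\|_q\le C\delta$. Fix a radial function $\chi\in C_c^\infty(B)$ equal to $1$ near $0$, and let $\phi_0=\chi\phi$. From $D_\ell(y_b\phi_0)=y_bv+\nabla(y_b\chi)\cdot\phi$ we get $\|y_b\phi_0\|_{W^{1,q}}\le C\delta$. Thus
\begin{equation}\label{wt}
\big\||y|\phi_0\big\|_p+\big\||y|\nabla\phi_0\big\|_q+\|\phi\|_q\le C\delta .
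\end{equation}
Because $\Theta$ anticommutes with $D^0$,
\[
0=\re\int(D^0\phi_0,\Theta\phi_0)\,dv^0=\re\int(v+\nabla\chi\cdot\phi-R\phi_0,\Theta\phi_0)\,dv^0 .
\]
As $\Theta v=v$, the term containing $v$ equals $Q_\ell(v)+O\big(\int|y|^2|v||\phi_0|\big)$. As $|\nabla\chi|\le C|y|$, the other two terms are at most
\[
C\big(\|\phi\|_q+\big\||y|\nabla\phi_0\big\|_q\big)\big\||y|\phi_0\big\|_p .
\]
By H\"older's inequality and \eqref{wt}, all these errors are $O(\delta^2)$.
\end{proof}

\subsection{Superposition}

On $\R^n$ consider the radial functions
\[
V(r)=\frac n{1+r^2},\qquad f(r)=(1+r^2)^{-n/2},\qquad h=Vf .
\]
They satisfy $(h^2+f'^2)/V=n(1+r^2)^{-n}$. The inversion $r\mapsto1/r$ shows that $\int(1+r^2)^{-n}=2\int(1+r^2)^{-n-1}$ on $\R^n$. Consequently
\[
\int_{\R^n}V^n=S,\qquad\int_{\R^n}\frac{h^2+f'^2}V=2\int_{\R^n}fh=:A .
\]
Let $\vr>0$ be small and $\rho=\vr^{7/10}$. Fix a smooth function $0\le\zeta\le1$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $x\in M_1$ let $r_x$ be the $g_\ell$-distance from $(x,y_0)$, and put
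\[
V_x=\vr^{-1}V(r_x/\vr)\mathbf 1_{\{r_x\le\rho\}},\qquad
f_x=\vr^{\frac{1-n}2}\zeta(r_x/\rho)f(r_x/\vr),\qquad h_x=V_xf_x .
\]
The volume distortion is $O(\rho^2)$, and the cut-off costs $O((\vr/\rho)^n)$. Both are $O(\vr^{6/5})$. So, uniformly in $x$,
\begin{equation}\label{one}
\begin{gathered}
\int V_x^n\le S+C\vr^{6/5},\qquad\int f_x^2\le C\vr,\\
\int_{\{r_x\le\rho\}}\frac{h_x^2+|\nabla f_x|^2}{V_x}\le A+C\vr^{6/5},\qquad
2\int f_xh_x\ge A-C\vr^{6/5}.
\end{gathered}
\end{equation}
For $\nu\in\cP$ define
\[
f_\nu=\Big(\int f_x^2\,d\nu(x)\Big)^{1/2},\qquad h_\nu=\Big(\int h_x^2\,d\nu(x)\Big)^{1/2},\qquad
u_{\ell,\vr,\nu}=h_\nu s+\nabla f_\nu\cdot s .
\]
The function $f_\nu$ is Lipschitz, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|\nabla f_\nu|^2\le\int|\nabla f_x|^2\,d\nu(x),\qquad f_\nu h_\nu\ge\int f_xh_x\,d\nu(x).
\end{equation}

The map $(\ell,\vr,\nu)\mapsto u_{\ell,\vr,\nu}\in L^2$ is continuous, by dominated convergence. Indeed, along a convergent sequence of parameters, the gradients converge pointwise where the limit $f_\nu$ is positive. Where it vanishes, $\nabla f_x=0$ for all $x\in\supp\nu$, so the gradients tend to zero by \eqref{CS}.

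\begin{Prop}\label{test}
Given $I$ and $C_0$, there are $C_1,\vr_1>0$ with the following property. Let $\ell\in I$ and $\vr\le\vr_1$, and suppose that $\supp\nu$ is covered by at most $C_0/\vr$ balls of radius $\vr$ in $(M_1,g^{(1)})$. Then $u=u_{\ell,\vr,\nu}$ satisfies $Q_\ell(u)>0$ and
\[
F_\ell(u)\le\min\Big\{\frac{C_1}\vr,\ (1+C_1\vr^{9/8})\,S\cdot\#\supp\nu\Big\}.
\]
\end{Prop}

\begin{proof}
Let $W=\sup_{x\in\supp\nu}V_x$. If $\dist_{g^{(1)}}(x,x')\le\vr$, then $V_x\le C\vr^{-1}V(r_{x'}/\vr)\mathbf 1_{\{r_{x'}\le2\rho\}}$. The covering assumption therefore gives
\begin{equation}\label{W}
\int W^\sigma\le C\vr^{n-\sigma-1}\qquad\text{for }\sigma=n\text{ and }\sigma=2n/3 .
\end{equation}
We have $|u|^2=(h_\nu^2+|\nabla f_\nu|^2)|s|^2$. By H\"older's inequality, \eqref{s}, \eqref{one} and \eqref{CS},
\begin{equation}\label{num}
\|u\|_q^2\le\|W\|_n\int_{\{W>0\}}\frac{|u|^2}W\le(A+C\vr^{6/5})\|W\|_n .
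\end{equation}
In particular $\rho^2\|u\|_q^2\le C\vr^{7/5-1/n}\le C\vr^{9/8}$.

Write $u=v+D_\ell(f_\nu s)-f_\nu D_\ell s$ with $v=h_\nu s$. Since $f_\nu$ is supported in $\{|y|\le\rho\}$, the Poincar\'e inequality in $y$ and \eqref{s} give
\[
\|f_\nu D_\ell s\|_q\le C\rho^2\|\nabla f_\nu\|_q\le C\rho^2\|u\|_q .
\]
Hence
\begin{align*}
Q_\ell(u)&=Q_\ell\big(v+D_\ell(f_\nu s)\big)+O(\vr^{9/8})\\
&=Q_\ell(v)+2\int f_\nu h_\nu|s|^2+\int f_\nu^2\re(D_\ell s,s)+O(\vr^{9/8}).
\end{align*}
The second term is at least $A-C\vr^{6/5}$, and the third is $O(\rho\vr)$.

For the first term, $h_\nu$ depends on $y$ only through $|y|$, so $\Theta v=v$. Moreover $h_\nu\le Wf_\nu$, so \eqref{one} and \eqref{W} give
\[
\|v\|_{q_*}^2\le C\|W\|_{2n/3}^2\|f_\nu\|_2^2\le C\vr^{2-3/n}\le C\vr^{5/4}.
\]
Lemma \ref{refl} now yields $Q_\ell(v)=O(\vr^{9/8})$. Thus $Q_\ell(u)\ge A-C\vr^{9/8}$, and \eqref{num} gives
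\[
F_\ell(u)\le(1+C\vr^{9/8})\int W^n .
\]
We conclude by \eqref{W}, and by $W^n\le\sum_{x\in\supp\nu}V_x^n$ when the support is finite.
\end{proof}

\section{A cycle of atomic measures}\label{top}

Write $m=m_1$. Homology and cohomology are singular, with coefficients in $\Z_2$.

\subsection{Measures carried by a fibre}

Fix a smooth triangulation of $M_1$. Let $\pi:M_1\to\R^{m-1}$ be affine on each simplex, with the images of the vertices in general position. Then $\pi$ is injective on each $(m-1)$-simplex, and each fibre meets each $m$-simplex in at most a segment. Consequently there is $C_0$ such that, for all $z\in\R^{m-1}$ and $\vr\le1$,
\begin{equation}\label{cover}
\pi^{-1}(\bar B_\vr(z))\ \text{is covered by at most }C_0/\vr\text{ balls of radius }\vr .
\end{equation}
Off the $(m-2)$-skeleton, $\pi$ is topologically a coordinate projection $\R^m\to\R^{m-1}$ near each point. Near an open $(m-1)$-simplex, one may take as last coordinate the barycentric coordinate of the opposite vertex, with opposite signs on the two sides.

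Let $\cC_k\subset\cP$ be the compact set of measures supported on at most $k$ points of a single fibre of $\pi$, and put $d=2k+m-2$. Let $\cC_k^\circ$ consist of those with exactly $k$ atoms, none in the $(m-2)$-skeleton. It is open in $\cC_k$ and is a topological $d$-manifold.

Realize $M_1$ as a polyhedron in a Euclidean space. The moments of order at most $2k$ embed $\cC_k$ as a compact semialgebraic set, and $\cC_k\setminus\cC_k^\circ$ becomes a closed semialgebraic subset. This subset has dimension at most $d-2$:
\begin{itemize}
\item the measures with $j<k$ atoms depend on at most $2j+m-2$ parameters;
\item those with an atom in the $(m-2)$-skeleton depend on at most $(m-2)+2(k-1)$ parameters.
\end{itemize}
Triangulate this semialgebraic pair \cite[Theorem 9.2.1]{BCR}. Every $(d-1)$-simplex then lies in exactly two $d$-simplices. The sum of the $d$-simplices defines a class $[\cC_k]\in H_d(\cC_k)$, which restricts to the local generator at every point of $\cC_k^\circ$.

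\subsection{An intersection argument}

\begin{Prop}\label{link}
Let $k=2^i$ with $i\ge1$. There are an open set $\cU\subset\cP$ and $\delta>0$ such that:
\begin{itemize}
\item[$(1)$] $\cU$ contains every measure supported on at most $k$ points;
\item[$(2)$] $[\cC_k]\neq0$ in $H_d(\cU)$;
\item[$(3)$] if $\nu\notin\cU$, then $\nu(E)\le(k+\frac13)^{-1}$ for every Borel set $E$ of diameter at most $\delta$.
\end{itemize}
\end{Prop}

\begin{proof}
On one $m$-simplex choose affine coordinates $x=(x',x_m)$ such that $B_2(0)$ lies in its interior and the fibres of $\pi$ are the lines $x'=\text{const}$. Let $\tau=(\tau_\beta)\in(S^{m-1})^{k-1}$ be indexed by the words $\beta$ of length less than $i$ in the letters $\pm1$. For a word $\alpha$ of length $i$ put
\[
x_\alpha(\tau)=\sum_{j=1}^i4^{-j}\alpha_j\,\tau_{\alpha_1\dots\alpha_{j-1}} .
\]
These $k$ points lie in $B_{1/3}(0)$, and their mutual distances are at least $3r$, where $r=4^{-i}/3$.

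The automorphism group of the binary tree of words has order $2^{k-1}$. It acts on $(S^{m-1})^{k-1}$: the flip at $\beta$ replaces $\tau_\beta$ by $-\tau_\beta$ and exchanges the two subtrees issuing from $\beta$. This permutes the points $x_\alpha$ accordingly, so the action is free. The quotient $\cT$ is a closed manifold of dimension $(m-1)(k-1)$, whose elements we regard as unordered configurations $\mathbf x$.

Take a smooth function $0\le\chi\le1$ equal to $1$ on $\bar B_{3r/4}(0)$ and supported in $B_r(0)$. For $\nu\in\cP$ and $x\in\mathbf x$ put
\[
w_x=\int\chi(z-x)\,d\nu(z),\qquad v_x=\int\chi(z-x)(z-x)\,d\nu(z).
\]
Then $\sigma(\nu,\mathbf x)=\big([(w_x)_x],(v_x)_x\big)$ is a continuous section, over $\cP\times\cT$, of the vector bundle with fibre $(\R^{\mathbf x}/\text{constants})\oplus(\R^m)^{\mathbf x}$. Its rank is
\[
k-1+mk=d+\dim\cT .
\]
Let $w$ be the average of the $w_x$. At a zero of $\sigma$, all $w_x$ equal $w$ and all $v_x$ vanish. Put $w_0=(k+\frac13)^{-1}$, and let $\cU$ be the set of $\nu$ for which $\sigma(\nu,\cdot)$ has no zero with $w=w_0$. It is open because $\cT$ is compact.

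(1) Suppose that $\nu$ is supported on at most $k$ points, that $\sigma(\nu,\mathbf x)=0$, and that $w>0$. Each of the $k$ disjoint balls $B_r(x)$ contains exactly one atom, and $v_x=0$ places it at the centre. So $\nu$ is the uniform measure on $\mathbf x$, and $w=1/k>w_0$.

(2) The set $Z=\{\sigma=0,\ w>w_0\}$ is closed in $\cU\times\cT$, and it is the whole zero set of $\sigma$ in the open set $\{w>w_0\}$. Pull back the Thom class by $\sigma$ on this open set. By excision we obtain a class in $H^{d+\dim\cT}(\cU\times\cT,(\cU\times\cT)\setminus Z)$. We show that its value on $[\cC_k]\times[\cT]$ is $1$, which implies (2).

By (1), a point of $Z\cap(\cC_k\times\cT)$ is a configuration whose points all have the same $x'$, together with its uniform measure. Comparing sibling words, starting from the longest, we see that the $x'_\alpha(\tau)$ all coincide if and only if $\tau'_\beta=0$ for all $\beta$. The $2^{k-1}$ such $\tau$ form one orbit. So there is exactly one zero, and it lies in $\cC_k^\circ\times\cT$.

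Near this zero write $\nu=\sum t_\alpha\delta_{z_\alpha}$, where $\sum t_\alpha=1$ and all $z'_\alpha$ coincide. Then
\[
\sigma=\big([(t_\alpha)],\ (t_\alpha(z_\alpha-x_\alpha(\tau)))\big).
\]
A vector in the kernel of $d\sigma$ has $\dot t=0$ and $\dot z_\alpha=\dot x_\alpha$. Then the $\dot x'_\alpha$ coincide, so $\dot\tau'_\beta=0$ for all $\beta$. Since each $\tau_\beta$ is a pole, $\dot\tau=0$, and hence $\dot z=0$. The zero is nondegenerate, and the value is $1$.

(3) Choose $\delta$ so that every set of $g^{(1)}$-diameter at most $\delta$ which meets $B_1(0)$ lies in $B_2(0)$ and has Euclidean diameter at most $r/4$. Let $\sigma(\nu,\mathbf x)=0$ with $w=w_0$. Then
\[
\int\Big(1-\sum_{x\in\mathbf x}\chi(z-x)\Big)d\nu(z)=1-kw_0=\frac{w_0}3 .
\]
The set $E$ meets at most one of the balls $B_r(x)$. If it meets none, then $\nu(E)\le w_0/3$. If $E\subset\bar B_{3r/4}(x)$, then $\nu(E)\le w_0$. In the remaining case $E$ meets some $B_r(x)$, and there is a unit vector $e$ with $\langle z-x,e\rangle\ge r/2$ on $E$. Put $w_E=\int_E\chi(z-x)\,d\nu$. Then
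\[
0=\langle v_x,e\rangle\ge\tfrac r2w_E-r(w_0-w_E).
\]
So $w_E\le\frac23w_0$, and $\nu(E)\le w_E+\frac13w_0\le w_0$.
\end{proof}

\section{Bubbling analysis}\label{bub}

In this section and the next, norms and integrals refer to the probability measure $d\bar v=d\mathrm{vol}_{g_\ell}/\Vol(N,g_\ell)$, which does not depend on $\ell$. For $t\in[q,2)$ put
\[
\bar Q_\ell(u)=\int_N(G_\ell u,u)\,d\bar v,\qquad
F_{t,\ell}(u)=\Vol(N,g_\ell)\Big(\frac{\|u\|_t^2}{\bar Q_\ell(u)}\Big)^n ,
\]
and
\[
\cX_{t,\ell}^c=\{u\in L^t:\ \bar Q_\ell(u)>0,\ F_{t,\ell}(u)<c\}.
\]
Then $F_{t,\ell}\ge F_{q,\ell}=F_\ell$. Since $\partial_\ell G_\ell=\ell^{-2}G_\ell D_1G_\ell$,
\begin{equation}\label{der}
\ell\,\partial_\ell\log F_{t,\ell}(u)=m_1-\frac n{\bar Q_\ell(u)}\int_N(\ell^{-1}D_1G_\ell u,G_\ell u).
\end{equation}
The last integral is at most $C\|u\|_q^2\le C\|u\|_t^2$ in absolute value. Hence $\partial_\ell F_{t,\ell}$ is bounded on each $\cX^c_{t,\ell}$, uniformly in $t$ and locally uniformly in $\ell$.

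As $F_{t,\ell}$ is homogeneous of degree zero, we may work on the unit sphere of $L^t$. Let $t>q$, and let $t'<p$ be the conjugate exponent. Then $G_\ell:L^t\to L^{t'}$ is compact. If $\bar Q_\ell(u_j)$ has a positive limit and $G_\ell u_j-\bar Q_\ell(u_j)|u_j|^{t-2}u_j\to0$ in $L^{t'}$, then $u_j$ has a convergent subsequence. So the Palais--Smale condition holds at every positive level of $\bar Q_\ell$.

If $u$ is a critical point on the sphere, put $\kappa=1/\bar Q_\ell(u)$ and $\psi=\kappa G_\ell u$. Then
\begin{equation}\label{sub}
D_\ell\psi=\kappa|\psi|^{t'-2}\psi,\qquad\|\psi\|_{t'}=1 ,
\end{equation}
and $\psi\in C^1$ by the subcritical bootstrap.

\begin{Prop}\label{poh}
Let $\ell\notin\cL$, $\ell\ge1$ and $c>0$. Let $P_t(\ell)$ be the supremum of $|\partial_\ell F_{t,\ell}(u)|$ over the critical points $u$ with $F_{t,\ell}(u)\le c$, or zero if there are none. Then $P_t(\ell)\to0$ as $t\downarrow q$.
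\end{Prop}

\begin{proof}
Consider $t_j\downarrow q$ and corresponding solutions $(\psi_j,\kappa_j)$ of \eqref{sub}, and put $p_j=t_j'$. The numbers $\kappa_j$ are bounded above and away from zero, and $\|\nabla\psi_j\|_{t_j}\le C$. Along a subsequence, $\kappa_j\to\kappa>0$ and $\psi_j\to\psi$ weakly in $W^{1,q}$, strongly in $L^2$ and almost everywhere. The limit satisfies $D_\ell\psi=\kappa|\psi|^{p-2}\psi$ weakly.

This limit is of class $C^1$. Indeed, write $\kappa|\psi|^{p-2}=U_1+U_2$ with $U_1$ small in $L^n$ and $U_2$ bounded. Then $G_\ell U_1$ is a contraction on both $L^p$ and $L^{2n/(n-2)}$, and $(1-G_\ell U_1)\psi=G_\ell U_2\psi\in L^{2n/(n-2)}$. So $\psi\in L^{2n/(n-2)}$, and the usual bootstrap applies. If $\psi$ were nonzero, a multiple of it would solve \eqref{SY}. Since $\ell\notin\cL$, we get $\psi=0$.

The potentials $V_j=\kappa_j|\psi_j|^{p_j-2}$ are bounded in $L^n$, because $n(p_j-2)\le p_j$. We may assume that the measures $V_j^n\,d\bar v$ converge weakly. For a cut-off function $\zeta$, \eqref{sob} gives
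\[
\|\zeta\psi_j\|_{\frac{2n}{n-2}}\le C\|V_j\|_{L^n(\supp\zeta)}\|\zeta\psi_j\|_{\frac{2n}{n-2}}+C_\zeta\|\psi_j\|_2 .
\]
So $\psi_j\to0$ in $L_{loc}^{2n/(n-2)}(N\setminus\Sigma)$, where $\Sigma$ is a finite set of atoms of the limit measure. Consequently
\begin{equation}\label{off}
\|\omega\psi_j\|_{p_j}\to0\quad\text{for every continuous function $\omega$ vanishing on }\Sigma .
\end{equation}

Let $Y$ be a smooth vector field on $N$ and $(e_i)$ a local $g_\ell$-orthonormal frame. The commutator $[D_\ell,\nabla_Y]$ equals $\sum e_i\cdot\nabla_{\nabla_{e_i}Y}$ up to a term of order zero. Integration by parts gives, first for smooth spinors and then by density for $\psi_j$,
\[
2\re\int(D_\ell\psi_j,\nabla_Y\psi_j)=\re\int([D_\ell,\nabla_Y]\psi_j,\psi_j)-\re\int\dv Y\,(D_\ell\psi_j,\psi_j).
\]
By \eqref{sub}, the left-hand side is $-\frac{2\kappa_j}{p_j}\int\dv Y\,|\psi_j|^{p_j}$. Hence
\[
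\re\int\sum_i(e_i\cdot\nabla_{\nabla_{e_i}Y}\psi_j,\psi_j)=\kappa_j\Big(1-\frac2{p_j}\Big)\int\dv Y\,|\psi_j|^{p_j}+O(\|\psi_j\|_2^2).
\]
Choose $Y$ so that, at each point of $\Sigma$, the endomorphism $\nabla Y$ is the orthogonal projection $\Pi$ onto $TM_1$. By \eqref{off} and the bound on $\|\nabla\psi_j\|_{t_j}$, we may replace $\nabla Y$ by $\Pi$ on both sides with an error $o(1)$. As $1-2/p=1/n$, we obtain
\[
\int(\ell^{-1}D_1\psi_j,\psi_j)\to\frac{m_1}n\,\kappa .
\]
The right-hand side of \eqref{der} equals $m_1-\frac n{\kappa_j}\int(\ell^{-1}D_1\psi_j,\psi_j)$, so it tends to zero.
\end{proof}

\section{Existence of solutions}

We now prove Theorem \ref{T1}. The metric $g_\ell$ is homothetic to $g^{(1)}\oplus\ell^{-2}g^{(2)}$, so the assertion about $(0,a)$ follows from the one about $(a,\infty)$ by exchanging the factors. We may also assume $a\ge1$.

The function $\Lambda(\ell)$ is upper semicontinuous, being an infimum of continuous functions. If $\Lambda(\ell)^n<S$ for some $\ell>a$, then (A) shows that $\cL\cap(a,\infty)$ contains an interval. By Theorem \ref{T2}(1), this is the case when $\mu=0$. So we assume from now on that
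\begin{equation}\label{eq}
\mu>0,\qquad\Lambda(\ell)^n=S\quad\text{for all }\ell>a .
\end{equation}

\subsection{Choice of the parameters}

Let $C_0$ be as in \eqref{cover}, and let $C_1,\vr_1$ be given by Proposition \ref{test} for $I=\{a\}$. Take $\vr\le\vr_1$ small, and a power $k\ge2$ of $2$ with
\[
C_1/\vr\le kS\le2C_1/\vr .
\]
Then $k\vr^{9/8}=O(\vr^{1/8})$, so we can fix $\vr$ and $k$ with $kC_1\vr^{9/8}<\frac1{16}$. Put
\[
A_0=(k+\tfrac1{16})S,\qquad A_1=(k+\tfrac18)S,\qquad A_2=(k+\tfrac14)S .
\]

Let $\cU$ be given by Proposition \ref{link}. By part (3) of that proposition, Lemma \ref{loc} and \eqref{eq}, there is $b>a$ such that
\begin{equation}\label{b}
Q_b(u)>0\ \text{ and }\ F_b(u)\le A_2\quad\Longrightarrow\quad\nu[u]\in\cU .
\end{equation}

Finally take $\vr'\le\vr$, and define for $\ell\in[a,b]$
\[
\Gamma_\ell:\cC_k\to L^2,\qquad\Gamma_\ell(\nu)=u_{\ell,\vr',\nu}.
\]
We fix $\vr'$ so small that the following two properties hold.
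\begin{itemize}
\item[(i)] $Q_\ell>0$ and $F_\ell<A_0$ on $\Gamma_\ell(\cC_k)$, for all $\ell\in[a,b]$.
\item[(ii)] For every $\nu\in\cC_k$, the segment from $\nu$ to $\nu[\Gamma_b(\nu)]$ lies in $\cU$.
\end{itemize}
Property (i) follows from Proposition \ref{test} with $I=[a,b]$. For (ii), each measure on the segment is supported in $k$ balls of radius $(\vr')^{7/10}$. It is therefore uniformly close to the compact set of measures supported on at most $k$ points, which lies in the open set $\cU$.

As $t\downarrow q$, $F_{t,\ell}\to F_\ell$ uniformly on compact subsets of $\{(\ell,u)\in[a,b]\times L^2:Q_\ell(u)>0\}$. So for $t$ close to $q$ we have $\Gamma_\ell(\cC_k)\subset\cX_{t,\ell}^{A_0}$ for all $\ell\in[a,b]$. Define
\[
c_t(\ell)=\inf\Big(\{A_2\}\cup\big\{c\ge A_1:\ (\Gamma_\ell)_*[\cC_k]=0\text{ in }H_d(\cX_{t,\ell}^c)\big\}\Big).
\]

\begin{Lem}\label{ends}
For $t>q$ close to $q$, we have $c_t(a)=A_1$ and $c_t(b)=A_2$.
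\end{Lem}

\begin{proof}
By \eqref{b}, the map $u\mapsto\nu[u]$ sends $\cX_{t,b}^{A_2}$ continuously into $\cU$. By (ii), its composition with $\Gamma_b$ is homotopic to the inclusion $\cC_k\subset\cU$. Proposition \ref{link}(2) then gives $c_t(b)=A_2$.

At $\ell=a$, first increase the scale from $\vr'$ to $\vr$. By the second bound in Proposition \ref{test}, $F_a$ stays below $A_0$.

Next choose finitely many points $x_j\in M_1$ such that the balls $B_\vr(\pi(x_j))$ cover $\pi(M_1)$, and a subordinate partition of unity $\theta_j$. For $\nu\in\cC_k$ carried by $\pi^{-1}(z)$, put
\[
\nu_\lambda=(1-\lambda)\nu+\lambda\sum_j\theta_j(z)\delta_{x_j},\qquad\lambda\in[0,1].
\]
The point $z$ depends continuously on $\nu$, and $\nu_\lambda$ is supported in $\pi^{-1}(\bar B_\vr(z))$. By \eqref{cover} and the first bound in Proposition \ref{test},
\[
F_a(u_{a,\vr,\nu_\lambda})\le C_1/\vr\le kS .
\]
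At $\lambda=1$ the map factors through the polyhedron $\pi(M_1)$, whose dimension is $m_1-1<d$. So it sends $[\cC_k]$ to zero. The whole homotopy has compact image in $L^2$, hence lies in $\cX_{t,a}^{A_1}$ for $t$ close to $q$.
\end{proof}

\subsection{Variation of the min-max level}

Let $P_t$ be defined as in Proposition \ref{poh}, with $c=A_2$.

\begin{Lem}\label{slope}
For $t>q$ close to $q$, the function $c_t$ is Lipschitz on $[a,b]$, with a constant $C_2$ independent of $t$. Moreover $|c_t'(\ell)|\le P_t(\ell)$ for almost every $\ell$.
\end{Lem}

\begin{proof}
Let $C_2$ bound $|\partial_\ell F_{t,\ell}|$ on $\cX_{t,\ell}^{2A_2}$ for all $t$ and all $\ell\in[a,b]$; see \eqref{der}. For $\ell'$ close to $\ell$ and $c\le A_2$,
\begin{equation}\label{incl}
\cX_{t,\ell}^c\subset\cX_{t,\ell'}^{c+C_2|\ell'-\ell|}.
\end{equation}
Since $A_0<A_1$, the maps $\Gamma_{\ell''}$ with $\ell''$ between $\ell$ and $\ell'$ form a homotopy from $\Gamma_\ell$ to $\Gamma_{\ell'}$ inside $\cX_{t,\ell'}^{A_1}$. Hence $c_t(\ell')\le c_t(\ell)+C_2|\ell'-\ell|$, which proves the first assertion.

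The derivative $c_t'$ vanishes almost everywhere on $\{c_t=A_1\}\cup\{c_t=A_2\}$. So let $\ell$ be a point of differentiability with $c:=c_t(\ell)\in(A_1,A_2)$, and let $\theta>0$. We work on the unit sphere of $L^t$. The set $K$ of critical points of $F_{t,\ell}$ at level $c$ is compact. By continuity, it has a neighbourhood $O$ on which $|\partial_\ell F_{t,\ell'}|\le P_t(\ell)+\theta$ for all $\ell'$ close to $\ell$.

We apply the deformation theorem \cite{CDM} to $-\bar Q_\ell$, which satisfies the Palais--Smale condition at the relevant level. It gives $\delta\in(0,c-A_1)$ and a homotopy of the identity along which $F_{t,\ell}$ does not increase, and whose final map sends $\cX_{t,\ell}^{c+\delta}$ into $\cX_{t,\ell}^{c-\delta}\cup O$.

For $0<\delta'\le\delta$, the class $(\Gamma_\ell)_*[\cC_k]$ vanishes in $\cX_{t,\ell}^{c+\delta'}$. After the deformation, it vanishes in
\[
\cX_{t,\ell}^{c-\delta}\cup\big(O\cap\cX_{t,\ell}^{c+\delta'}\big).
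\]
Evaluate $F_{t,\ell'}$ on this set, using \eqref{incl} on the first piece, and let $\delta'\to0$. For all $\ell'$ close to $\ell$ we get
\[
c_t(\ell')\le c_t(\ell)+(P_t(\ell)+\theta)|\ell'-\ell| .
\]
This holds on both sides of $\ell$, so $|c_t'(\ell)|\le P_t(\ell)+\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take a sequence $t_j\downarrow q$. By Lemmas \ref{ends} and \ref{slope},
\[
\frac S8=A_2-A_1=\int_a^bc_{t_j}'(\ell)\,d\ell
\le C_2\,|\cL\cap[a,b]|+\int_{[a,b]\setminus\cL}|c_{t_j}'(\ell)|\,d\ell .
\]
The last integrand is bounded by $C_2$. By Lemma \ref{slope} and Proposition \ref{poh}, it tends to zero almost everywhere on $[a,b]\setminus\cL$. Dominated convergence gives $|\cL\cap[a,b]|\ge S/(8C_2)>0$.
\end{proof}

\end{document}
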